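\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\Z_{(p)}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hH}{\widehat{H}}
\newcommand{\eu}{\operatorname{eu}}

\title[Chern numbers of fixed-point-free circle actions]{Localization and optimal denominators for the Chern numbers of fixed-point-free circle actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}


\begin{abstract}
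Let the circle act without fixed points on a closed oriented manifold $M$ of dimension $2n+1$. An and Cho computed the Chern number of the action modulo $\Z$ when there are only finitely many exceptional orbits. We remove this hypothesis by proving a localization formula modulo $\Z$ for every integral equivariant class of degree $2n$. We also determine exactly which rational numbers are Chern numbers of actions with prescribed slice types. In particular, the An--Cho conjecture on Weinstein's integrality theorem holds, with its exponent $\kappa+1$ replaced by the optimal exponent $\kappa/2+1$. The bound on denominators extends to locally free actions of all compact Lie groups.
\end{abstract}
\maketitle

\section{Introduction}

The theorem of Atiyah--Bott \cite{AB} and Berline--Vergne \cite{BV} recovers the characteristic numbers of an $S^1$-manifold from its fixed point set. An action without fixed points has a secondary characteristic number, and one can ask how much of it is seen by the exceptional orbits.

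Let $M$ be a closed oriented manifold of dimension $2n+1$ with a fixed-point-free action $\psi$ of $S^1\cong\R/\Z$. We do not assume that $M$ is connected or that $\psi$ is effective. Let $\alpha$ be a normalized connection form, that is, an invariant $1$-form with value $1$ on the vector field generating the action. Representing a class $a\in H^{2n}_{S^1}(M;\Z)$ by a closed basic form, we put
\[
\int_{M/S^1}a=\int_M\alpha\wedge a\in\Q .
\]
Let $u$ be the equivariant first Chern class of the standard representation $\C$. The \emph{Chern number} of the action is
\[
c(M,\psi)=\int_{M/S^1}u^n=\int_M\alpha\wedge(d\alpha)^n ,
\]
and its class in $\Q/\Z$ is denoted by $e(M,\psi)$.

An and Cho \cite{AC} posed the problem of computing $e(M,\psi)$ from the submanifolds $M^{\Z_N}$ fixed by the cyclic subgroups $\Z_N\subset S^1$, $N>1$, and their normal bundles. They solved it for \emph{pseudo-free} actions, those with finitely many exceptional orbits. In that case \cite[Theorem 1.4]{AC} states that
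\begin{equation}\label{eq:AC}
e(M,\psi)=\sum_C\frac{q_1(C)^{-1}\cdots q_n(C)^{-1}}{N(C)}\pmod\Z ,
\end{equation}
where the exceptional orbit $C$ has isotropy group $\Z_{N(C)}$ and slice weights $q_j(C)$, and the inverses are taken modulo $N(C)$.

Our first theorem solves the problem for all actions and all integral classes. For a prime $p$, let $\Zp$ be the ring of fractions with denominator prime to $p$, and let $v_p$ be the $p$-adic valuation. Since $\Q/\Z=\bigoplus_p\Q/\Zp$, we may treat one prime at a time. We write $\nu_F$ for the normal bundle of a submanifold $F$ in $M$, and $\eu(\nu_F)$ for its equivariant Euler class. The coefficients are twisted by the orientation system $o_F$, which matters only for $p=2$.

\begin{theorem}\label{thm:loc}
Let $(M,\psi)$ be a closed oriented fixed-point-free $S^1$-manifold of dimension $2n+1$, let $a\in H^{2n}_{S^1}(M;\Z)$, and let $p$ be a prime. For each component $F$ of $M^{\Z_p}$, the equation
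\[
b_F\cdot\eu(\nu_F)=a|_F
\]
has a solution $b_F\in H^{\dim F-1}_{S^1}(F;o_F\otimes\Zp)$. For any choice of solutions,
\[
\int_{M/S^1}a\equiv\sum_{F\subset M^{\Z_p}}\int_{F/S^1}b_F\pmod{\Zp}.
\]
\end{theorem}

For a pseudo-free action and $a=u^n$, the equation is $b_Cq_1\cdots q_n\equiv1$ modulo the $p$-part of $N(C)$, and we recover \eqref{eq:AC}.

The local terms can be written out as ordinary Chern--Weil integrals. Fix $p$, put $M_k=M^{\Z_{p^k}}$, and let $\F_k$ be the set of components of $M_k$. We regard the sets $\F_k$ as disjoint. A \emph{complex structure at $p$} is an invariant complex structure on the normal bundle of $M_k$ in $M_{k-1}$ for each $k\ge1$. One always exists if $p$ is odd. One exists for $p=2$ if the action preserves a stable almost complex structure.

Given such a structure, let $F\in\F_k$ have dimension $2m+1$. Then $\nu_F$ is a complex bundle, and this orients $F$. It splits according to the weights
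\[
q_1,\dots,q_{n-m}\in\{1,\dots,p^k-1\}
\]
of $\Z_{p^k}$. Let $x_1,\dots,x_{n-m}$ be the corresponding equivariant Chern roots.

\begin{definition}\label{def:P}
We define Laurent polynomials $\Phi_F$ and polynomials $P_F$ in variables $X_1,\dots,X_{n-m}$. For $F\in\F_0$, put $\Phi_F=1$ and $P_F=0$. For $F\in\F_k$ with $k\geq1$, let $F'\in\F_{k-1}$ contain $F$. Identify the variables of $F'$ with those $X_j$ for which $p^{k-1}\nmid q_j$, matching the weights modulo $p^{k-1}$. Put
\[
\Phi_F=\frac{\Phi_{F'}-P_{F'}}{\prod_{p^{k-1}\mid q_j}X_j},
\]
and let $P_F$ be the Taylor polynomial of order $m$ of $\Phi_F$ at $(q_1,\dots,q_{n-m})$.
\end{definition}

Thus $P_F$ depends only on $p^k$, $m$ and the weights. For $k=1$ it is a Taylor polynomial of $1/(X_1\cdots X_{n-m})$.

\begin{theorem}\label{thm:explicit}
Let $(M,\psi)$ be as in Theorem \ref{thm:loc}, with a complex structure at $p$. Then
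\[
c(M,\psi)\equiv\sum_{k\ge1}\ \sum_{F\in\F_k}\int_{F/S^1}u^mP_F\Bigl(\frac{x_1}{u},\dots,\frac{x_{n-m}}{u}\Bigr)\pmod{\Zp},
\]
where $\dim F=2m+1$.
\end{theorem}

Each integrand is a polynomial in $u$ and the Chern classes of the weight bundles. At $p=2$, rational characteristic numbers do not suffice without a complex structure (Remark \ref{rem:two}), and one has to use Theorem \ref{thm:loc}.

We turn to denominators. Let $\ell$ be the least common multiple of the orders of the isotropy groups. Weinstein \cite[Theorem 1]{W} proved that $\ell^nc(M,\psi)\in\Z$ for effective actions. An and Cho conjectured \cite[Conjecture 1.12]{AC} that $\ell^{\kappa+1}c(M,\psi)\in\Z$, where $\kappa$ is the dimension of the set of non-free orbits in $M/S^1$. They verified this for $\kappa=0$ and for linear actions on spheres.

A point has \emph{type} $\theta=(N;q_1,\dots,q_n)$ if its isotropy group is $\Z_N$ and its slice representation is isomorphic over $\R$ to $\C^n$ with weights $q_j$. Put
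\[
D(\theta)=N\prod_{j=1}^n\gcd(N,q_j).
\]
For a finite set $\T$ of types, let $D(\T)$ be the least common multiple of the numbers $D(\theta)$, $\theta\in\T$. We write $D(M,\psi)$ when $\T$ is the set of types of $M$. Call $\T$ \emph{closed} if, with each $\theta$, it contains all types of the local model $S^1\times_{\Z_N}\C^n$ of $\theta$. The set of types of any $M$ is closed.

\begin{theorem}\label{thm:den}
\begin{enumerate}
\item For $(M,\psi)$ and $a$ as in Theorem \ref{thm:loc}, the number $D(M,\psi)\int_{M/S^1}a$ is an integer.
\item Let $\T$ be a nonempty finite closed set of types. The Chern numbers of the closed oriented $(2n+1)$-dimensional $S^1$-manifolds with all types in $\T$ form exactly the group $\frac1{D(\T)}\Z$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:conj}
Let $\ell_j$ be the least common multiple of all $N$ such that $M^{\Z_N}$ has a component of dimension at least $2j+1$. Then $\ell_0\ell_1\cdots\ell_n\,c(M,\psi)\in\Z$. In particular, if the action is not free, then $\kappa$ is even and
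\[
\ell^{\kappa/2+1}\int_M\alpha\wedge(d\alpha)^n\in\Z ,
\]
so the An--Cho conjecture is true. The exponent $\kappa/2+1$ cannot be lowered for any $\ell>1$ and any even $\kappa\le2n$.
\end{corollary}

The first part of Theorem \ref{thm:den} is a special case of a result on orbifolds. Let a compact Lie group $G$ act on a closed manifold $M$ with finite isotropy groups $G_x$ and slices $V_x$ of dimension $d$. Suppose that $G$ preserves an orientation of the bundle $\bigcup_xV_x$. Every closed oriented effective orbifold is such a quotient $M/G$, with $M$ its frame bundle. Let $\int_{M/G}$ be evaluation on the orbifold fundamental class, in which each component is weighted by the reciprocal of its generic isotropy order.

\begin{theorem}\label{thm:orb}
Put $n=\lfloor d/2\rfloor$. Let $D$ be the least common multiple of the products $|\Gamma_0||\Gamma_1|\cdots|\Gamma_n|$ over all $x\in M$ and all chains of subgroups
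\[
G_x\supseteq\Gamma_0\supseteq\Gamma_1\supseteq\dots\supseteq\Gamma_n\qquad\text{with}\quad\dim V_x^{\Gamma_j}\ge2j .
\]
Then $D\int_{M/G}a\in\Z$ for every $a\in H^d_G(M;\Z)$.
\end{theorem}

For non-cyclic isotropy groups we do not claim that this bound is optimal for each set of slice types.

Let us say which ideas come from earlier work. Theorem \ref{thm:loc} is proved by running the argument of \cite{AB} in the Tate cohomology $H^*_{S^1}(M)[u^{-1}]$, for which see \cite{GM}. Finite isotropy groups are known to contribute torsion to this theory \cite{ACF}, and localization formulas for actions of finite cyclic groups are classical \cite{tD,AP}. What we add is an integral with values in $\Q/\Zp$ that retains the Chern number. The resulting formula also implies the usual one (Section \ref{sec:app}), as anticipated in \cite[Remark 1.9]{AC}.

For complex orbifolds, Kawasaki's Riemann--Roch theorem \cite{Ka} gives congruences of another form, involving Todd classes and sums over roots of unity. The exact formula of Goertsches, Nozawa and T\"oben \cite{GNT} localizes $\int_M\alpha\wedge(d\alpha)^n$ to the closed orbits of a Killing flow, and so gives no reduction when all orbits are closed. Theorem \ref{thm:orb} is in the spirit of Browder's bounds by products of exponents \cite{Br}. The proof of Theorem \ref{thm:den}(2) uses the bordism method of Conner and Floyd \cite{CF}, applied to circle actions in \cite{HT}, and cutting and pasting as in \cite{AC}.

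Section 2 collects the properties of the local invariants, and Section 3 constructs the integral on Tate cohomology. The localization formulas are proved in Section 4 and the results on denominators in Section 5. Section 6 contains applications.

\section{Local invariants}

By the slice theorem, an orbit with isotropy group $\Z_N$ has a neighborhood $S^1\times_{\Z_N}V$. The group $\Z_N$ preserves the orientation of the $2n$-dimensional space $V$, so $V$ is a sum of $n$ planar rotations. Hence every point has a type, whose weights are defined modulo $N$ up to order and sign. It also follows that every component of $M^{\Z_N}$ has odd dimension. The types of the local model of $(N;q_1,\dots,q_n)$ are
\begin{equation}\label{eq:adj}
(N_J;q_1,\dots,q_n),\qquad N_J=\gcd\bigl(N,(q_j)_{j\in J}\bigr),\quad J\subset\{1,\dots,n\}.
\end{equation}

\begin{lemma}\label{lem:chains}
Let $V$ be the slice of type $\theta=(N;q_1,\dots,q_n)$. Then $D(\theta)$ is the least common multiple of the products $|\Gamma_0|\cdots|\Gamma_n|$ over all chains $\Z_N\supseteq\Gamma_0\supseteq\dots\supseteq\Gamma_n$ with $\dim V^{\Gamma_j}\geq2j$.
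\end{lemma}

\begin{proof}
Fix a prime $p$. Put $h_0=v_p(N)$ and $h_j=v_p(\gcd(N,q_j))$, and order the weights so that $h_0\ge h_1\ge\dots\ge h_n$. If $\dim V^{\Gamma_j}\ge2j$, then $|\Gamma_j|$ divides $N$ and at least $j$ of the weights, so $v_p(|\Gamma_j|)\le h_j$. The chain $\Gamma_j=\Z_{p^{h_j}}$ gives equality for all $j$.
\end{proof}

Now fix a prime $p$. The normal bundle of $M_k$ in $M_{k-1}$ carries a fiberwise action of $\Z_{p^k}/\Z_{p^{k-1}}\cong\Z_p$ with no nonzero fixed vector. If $p$ is odd, a generator acts on each isotypic summand by a rotation through an angle in $(0,\pi)$, which defines an invariant complex structure. If $TM\oplus\R^j$ has an invariant complex structure, the normal bundle is a complex subbundle of its restriction, for every $p$. This proves the existence statements made in the introduction.

Choose a complex structure at $p$, and let $F\in\F_k$ have dimension $2m+1$ and weights $q=(q_j)$. Call a function of the variables of $F$ \emph{symmetric} if it is invariant under permutations of variables of equal weight. By induction $\Phi_F$ and $P_F$ are symmetric, so Definition \ref{def:P} is unambiguous. We introduce the rescalings
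\begin{align*}
\Psi_F(Y)&=p^{-(k-1)(m+1)}\,\Phi_F(q+p^{k-1}Y)&&(k\ge1),\\
\Theta_F(Y)&=p^{-k(m+1)}\,(\Phi_F-P_F)(q+p^kY)&&(k\ge0).
\end{align*}
Let $\Psi_{F,s}$ be the homogeneous part of degree $s$ of the Taylor series of $\Psi_F$ at $0$. Then
\begin{equation}\label{eq:split}
\sum_{s\le m}\Psi_{F,s}(Y)=\frac{P_F(q+p^{k-1}Y)}{p^{(k-1)(m+1)}},\qquad
\Theta_F=\sum_{s>m}p^{s-m-1}\Psi_{F,s}.
\end{equation}

Let $F\subset F'\in\F_{k-1}$ and $\dim F'=2m'+1$. Write $q_j=q_j'+p^{k-1}w_j$ with $0\le q_j'<p^{k-1}$. The nonzero $q_j'$ are the weights of $F'$. There are $m'-m$ indices with $q_j'=0$, and for these $0<w_j<p$. Substituting $X=q+p^{k-1}Y$ in Definition \ref{def:P} gives
\begin{equation}\label{eq:rec}
\Psi_F(Y)=\frac{\Theta_{F'}(w+Y)}{\prod_{q'_j=0}(w_j+Y_j)} .
\end{equation}

\begin{lemma}\label{lem:integral}
Both $\Psi_F$ and $\Theta_F$ are quotients of symmetric polynomials over $\Zp$. For $\Psi_F$ the denominator can be chosen with constant term a unit. For $\Theta_F$ it can be chosen congruent to a nonzero constant modulo $p$.
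\end{lemma}

\begin{proof}
For $k=0$ we have $\Theta_F=1$. By \eqref{eq:rec}, the claim for $\Theta_{F'}$ implies the claim for $\Psi_F$. Write $\Psi_F=f/g$ accordingly. Then $\Psi_F$ has Taylor coefficients in $\Zp$, and $\sum_{s>m}\Psi_{F,s}=f_1/g$ for a symmetric polynomial $f_1$ over $\Zp$ with no terms of degree $\le m$. Hence $\Theta_F(Y)=p^{-m-1}f_1(pY)/g(pY)$ has the required form.
\end{proof}

\begin{remark}\label{rem:tele}
Suppose that one submanifold belongs to $\F_j$ for all $i\le j\le k$, where $i\geq1$. Taylor expansion of order $m$ fixes polynomials of degree $\le m$. So the sum of the polynomials $P$ at the levels $i,\dots,k$ is the Taylor polynomial of the function $\Phi$ of level $i$, taken at the weights of level $k$. Each submanifold therefore needs to be counted only once in Theorem \ref{thm:explicit}.
\end{remark}

\section{Chern numbers and Tate cohomology}

We shall use the following form of Illman's triangulation theorem.

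\begin{theorem}[\cite{Il}]\label{thm:illman}
Let a compact Lie group $G$ act smoothly on a closed manifold $W$. Then $W/G$ has a finite triangulation such that, over each closed simplex $\sigma$, the orbit map has a continuous section whose isotropy group is constant on each open face of $\sigma$. In particular, $W$ is a $G$-CW complex with one cell $G/G_\sigma\times\sigma$ for each simplex.
\end{theorem}

Let $W$ be a closed fixed-point-free $S^1$-manifold and let $R$ be a subring of $\Q$. For an equivariant local system $A$ of $R$-modules, put
\[
\hH^*(W;A)=H^*_{S^1}(W;A)[u^{-1}],
\]
and similarly for pairs. Inverting $u$ preserves exact sequences.

\begin{lemma}\label{lem:vanish}
Let $W'$ be empty or equal to $W^{\Z_p}$. Suppose that the isotropy orders on $W\setminus W'$ are invertible in $R$. Then $H^j_{S^1}(W,W';A)=0$ for $j\ge\dim W$. Consequently $\hH^*(W,W';A)=0$.
\end{lemma}

\begin{proof}
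The set $W'$ is a subcomplex. A cell $S^1/\Gamma\times\sigma$ outside it has $\dim\sigma<\dim W$ and contributes $H^{j-\dim\sigma}(B\Gamma;A)$. This group is zero for $j>\dim\sigma$, because $|\Gamma|$ is invertible in $R$.
\end{proof}

Let $\dim W=2m+1$ and $A=o_W\otimes R$. Consider the Gysin sequence
\begin{equation}\label{eq:gysin}
H^{j+1}(W;A)\xrightarrow{\ I\ }H^j_{S^1}(W;A)\xrightarrow{\ u\ }H^{j+2}_{S^1}(W;A)\longrightarrow H^{j+2}(W;A),
\end{equation}
where $I$ is integration along the circle. For $R=\Q$ and $j=2m$, the map $I$ is an isomorphism by Lemma \ref{lem:vanish}. We define
\[
\int_{W/S^1}b=\langle I^{-1}b,[W]\rangle\in\Q,\qquad b\in H^{2m}_{S^1}(W;A),
\]
where $b$ is first mapped to rational cohomology. Over $\R$, equivariant cohomology is computed by basic forms, $u=[d\alpha]$, and $I[\alpha\wedge b]=[b]$. So this is the integral $\int_W\alpha\wedge b$ of the introduction. On an orbit with isotropy group $\Z_N$, oriented by the action, the integral of $1$ is $1/N$. On the sphere $S(w_0,\dots,w_n)\subset\C^{n+1}$ with positive weights $w_j$, one has \cite[Proposition 3.8]{AC}
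\begin{equation}\label{eq:sphere}
c\bigl(S(w_0,\dots,w_n)\bigr)=\frac1{w_0\cdots w_n}.
\end{equation}

\begin{proposition}\label{prop:oint}
The map $H^{2m}_{S^1}(W;A)\to\hH^{2m}(W;A)$ is surjective, and $\int_{W/S^1}$ descends to an $R$-linear map
\[
\oint_W:\hH^{2m}(W;o_W\otimes R)\longrightarrow\Q/R .
\]
\end{proposition}

\begin{proof}
By \eqref{eq:gysin}, multiplication by $u$ on $H^j_{S^1}(W;A)$ is surjective for $j\ge2m$ and injective for $j>2m$. Hence
\[
\hH^{2m}(W;A)=H^{2m}_{S^1}(W;A)\big/I\bigl(H^{2m+1}(W;A)\bigr).
\]
For $f\in H^{2m+1}(W;A)$, we have $\int_{W/S^1}If=\langle f,[W]\rangle\in R$.
\end{proof}

Let $i:F\to M$ be the inclusion of a closed invariant submanifold of even codimension. The orientation of $M$ identifies $o_F$ with the orientation system of $\nu_F$, so there is a push-forward $i_*$. It is given by multiplication with the equivariant Thom class and therefore commutes with $u$ and with $I$. Thus
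\begin{equation}\label{eq:push}
\oint_Mi_*b=\oint_Fb\qquad\text{for }b\in\hH^{\dim F-1}(F;o_F\otimes R).
\end{equation}

From now on $R=\Zp$. The class $u^{m+1}\in H^*_{S^1}(W;R)$ is torsion by Lemma \ref{lem:vanish}, so a power of $p$ annihilates $\hH^*(W;R)$.

We shall need to change the acting circle. Put $G_k=S^1/\Z_{p^k}$. Suppose that $\Z_{p^k}$ acts trivially on $W$, and write $u_k$, $\hH_k$, $\int^{(k)}$ and $\oint^{(k)}$ for the objects attached to the circle $G_k$. Its normalized connection form is $p^k\alpha$. So on rational cohomology
\begin{equation}\label{eq:scale}
u_k=p^ku,\qquad\int^{(k)}=p^k\int_{W/S^1}.
\end{equation}
The natural map $H^*_{G_k}(W;R)\to H^*_{G_{k-1}}(W;R)$, which we omit from the notation, sends $u_k$ to $pu_{k-1}$.

\begin{lemma}\label{lem:descent}
Let $W$ be oriented, let $k\geq1$, and let $f\in H^{2s}_{G_k}(W;R)$ with $s>m$. Then the image of $f$ in $H^{2s}_{G_{k-1}}(W;R)$ is divisible by $p^{s-m}$, and
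\[
\oint_W^{(k-1)}u_{k-1}^{m-s}f=p^{s-m-1}\oint_W^{(k)}u_k^{m-s}f .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:gysin}, $f=u_k^{s-m}b$ for some $b\in H^{2m}_{G_k}(W;R)$. Its image is $p^{s-m}u_{k-1}^{s-m}b$. The two sides are therefore represented by $p^{s-m}\int^{(k-1)}b$ and $p^{s-m-1}\int^{(k)}b$, which are equal by \eqref{eq:scale}.
\end{proof}

\section{Proofs of Theorem \ref{thm:loc} and Theorem \ref{thm:explicit}}

We first prove the localization formula in Tate cohomology.

\begin{proposition}\label{prop:tate}
For each component $F$ of $M^{\Z_p}$, multiplication by $\eu(\nu_F)$ is an isomorphism $\hH^*(F;o_F\otimes R)\to\hH^*(F;R)$. For every $a\in\hH^{2n}(M;R)$,
\[
\oint_Ma=\sum_{F\subset M^{\Z_p}}\oint_F\frac{a|_F}{\eu(\nu_F)} .
\]
\end{proposition}

\begin{proof}
No point of the sphere bundle $S(\nu_F)$ is fixed by $\Z_p$, so its isotropy orders are prime to $p$. Lemma \ref{lem:vanish} gives $\hH^*(S(\nu_F);R)=0$, and the first claim follows from the Gysin sequence of $\nu_F$.

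The same lemma shows that the restriction $\hH^*(M;R)\to\hH^*(M^{\Z_p};R)$ is an isomorphism. Let $i_F$ be the inclusion of $F$. Since $i_F^*i_{F*}b=b\cdot\eu(\nu_F)$, the classes $a$ and $\sum_Fi_{F*}\bigl(a|_F/\eu(\nu_F)\bigr)$ have the same restriction, so they are equal. Now apply \eqref{eq:push}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:loc}]
The manifold $S(\nu_F)$ has dimension $2n$ or is empty, so $H^{2n}_{S^1}(S(\nu_F);R)=0$ by Lemma \ref{lem:vanish}. By the Gysin sequence of $\nu_F$, the class $a|_F$ is a multiple $b_F\cdot\eu(\nu_F)$. Any such $b_F$ represents $a|_F/\eu(\nu_F)$ in Tate cohomology, and the congruence is Proposition \ref{prop:tate}.
\end{proof}

To prove Theorem \ref{thm:explicit}, we split each local term into a Chern--Weil integral and a remainder. The remainder descends to a quotient circle, where it can be localized again.

\begin{proof}[Proof of Theorem \ref{thm:explicit}]
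Let $F\in\F_k$ have dimension $2m+1$. Tensor the summand of weight $t$ of $\nu_F$ with the character of $S^1$ of weight $-t$. The subgroup $\Z_{p^k}$ acts trivially on the result, which is therefore a $G_k$-equivariant bundle. Let $y_j$ be the Chern roots of these bundles, so that $x_j=q_ju+y_j$ in $S^1$-equivariant cohomology. A symmetric homogeneous polynomial $f$ of degree $s$ over $R$ defines a class $f(y)\in H^{2s}_{G_k}(F;R)$.

Since $p$ is nilpotent in $\hH_k^*(F;R)$, Lemma \ref{lem:integral} shows that $\Theta_F(y/u_k)\in\hH^0_k(F;R)$ is defined. For $k\geq1$ it is given by the series in \eqref{eq:split}, which has only finitely many nonzero terms. Put
\[
\varepsilon_F=\oint_F^{(k)}u_k^m\,\Theta_F(y/u_k)\in\Q/R .
\]
The sum of the $\varepsilon_F$ over $\F_0$ is $c(M,\psi)$ modulo $R$, and $\F_k$ is empty for large $k$. It therefore suffices to prove, for $k\geq1$ and $F'\in\F_{k-1}$, that
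\begin{equation}\label{eq:step}
\varepsilon_{F'}=\sum_{F\in\F_k,\ F\subset F'}\Bigl(\int_{F/S^1}u^mP_F(x/u)+\varepsilon_F\Bigr)\quad\text{in }\Q/R .
\end{equation}

Apply Proposition \ref{prop:tate} to the action of $G_{k-1}$ on $F'$. The components of the fixed set of its subgroup of order $p$ are the $F$ appearing in \eqref{eq:step}. In the notation of \eqref{eq:rec}, the Chern roots $y'_j$ attached to $F'$ restrict on $F$ to $w_ju_{k-1}+y_j$. The normal bundle of $F$ in $F'$ has Euler class $\prod_{q'_j=0}(w_ju_{k-1}+y_j)$.

By Lemma \ref{lem:descent}, every symmetric power series over $R$ can be evaluated at $y/u_{k-1}$ in $\hH^0_{k-1}(F;R)$, because its terms of large degree give zero. This evaluation is a ring homomorphism. Hence \eqref{eq:rec} shows that the contribution of $F$ is
\[
\oint_F^{(k-1)}u_{k-1}^m\Psi_F(y/u_{k-1})=\sum_{s\ge0}\oint_F^{(k-1)}u_{k-1}^{m-s}\,\Psi_{F,s}(y).
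\]
The terms with $s\le m$ involve no negative power of $u_{k-1}$. By \eqref{eq:split} and \eqref{eq:scale}, their sum is represented by
\[
\int_{F/S^1}u^mP_F(q+y/u)=\int_{F/S^1}u^mP_F(x/u).
\]
By Lemma \ref{lem:descent} and \eqref{eq:split}, the remaining terms add up to
\[
\sum_{s>m}p^{s-m-1}\oint_F^{(k)}u_k^{m-s}\,\Psi_{F,s}(y)=\varepsilon_F .
\]
This proves \eqref{eq:step}.
\end{proof}

\begin{remark}\label{rem:two}
The two orientations of $S(2,2,1,1)$ have Chern numbers $1/4$ and $-1/4$, which differ modulo $\Z_{(2)}$. In both cases the non-free set is $F=S^3$. Give $F$ the same orientation in both, and orient $\nu_F$ compatibly. The rational Euler and Pontryagin classes of $\nu_F$ vanish, since $H^4_{S^1}(F;\Q)=0$. So the rational characteristic numbers of the oriented local data agree, and they cannot determine $e(M,\psi)$ at the prime $2$.
\end{remark}

\section{Proofs of Theorem \ref{thm:den} and Theorem \ref{thm:orb}}

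We prove Theorem \ref{thm:orb} by lifting the fundamental cycle of $M/G$ to the Borel construction. The point is that one factor $|G_\sigma|$ in the denominator is enough to extend the lift over two consecutive dimensions.

\begin{proof}[Proof of Theorem \ref{thm:orb}]
Triangulate $X=M/G$ by Theorem \ref{thm:illman} and put $g_\sigma=|G_\sigma|$. We write $\sigma<\tau$ if $\sigma$ is a proper face of $\tau$, and $[\tau:\sigma]$ for the incidence number. The isotropy groups preserve the orientations of the slices, so a subgroup that fixes a hyperplane acts trivially. Thus each $(d-1)$-simplex is a face of exactly two $d$-simplices, and all three have the same isotropy order. With the $d$-simplices $\rho$ oriented positively, the orbifold fundamental cycle is $\sum_\rho\rho/g_\rho$.

\emph{Step 1: flags.} For $\dim\sigma=2j\le2n$, let $D_\sigma$ be the least common multiple of the products $g_{\sigma_j}\cdots g_{\sigma_n}$ over the flags $\sigma=\sigma_j<\dots<\sigma_n$ with $\dim\sigma_i=2i$. We claim that $D_\sigma$ divides $D$.

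Since flags extend downwards, we may assume $j=0$. Take a section $s$ over $\sigma_n$ as in Theorem \ref{thm:illman}. Put $x=s(\sigma_0)$, and let $\Gamma_i$ be the isotropy group of $s$ on the interior of $\sigma_i$. By continuity $G_x=\Gamma_0\supseteq\dots\supseteq\Gamma_n$. Near $\sigma_0$, write $s(y)=[\gamma(y),v(y)]$ in a tube $G\times_{G_x}V_x$, with $\gamma$ and $v$ continuous and $\gamma(\sigma_0)=1$. For $y$ in the interior of $\sigma_i$, the group $\gamma(y)^{-1}\Gamma_i\gamma(y)$ lies in $G_x$ and fixes $v(y)$. As $G_x$ is finite, this group equals $\Gamma_i$ when $y$ is close to $\sigma_0$. So $v$ maps an open subset of $\sigma_i$ injectively into $V_x^{\Gamma_i}$, and $\dim V_x^{\Gamma_i}\ge2i$. The claim follows.

\emph{Step 2: a double complex.} Let $U_\sigma\subset M$ be the preimage of the open star $\operatorname{St}\sigma$, and put $B_\sigma=EG\times_GU_\sigma$. For $\tau>\sigma$, the set $\tau\cap\operatorname{St}\sigma$ strongly deformation retracts to $\partial\tau\cap\operatorname{St}\sigma$. Applying this cell by cell, we see that $U_\sigma$ deformation retracts equivariantly to an orbit $G/G_\sigma$. Hence $B_\sigma\simeq BG_\sigma$.

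The universal covering $f_\sigma:\widetilde B_\sigma\to B_\sigma$ thus has $g_\sigma$ sheets and an acyclic total space. Let $t_\sigma$ be its transfer, which sends a singular simplex to the sum of its lifts. For $\tau>\sigma$, the inclusion $B_\tau\subset B_\sigma$ corresponds to a $G$-map $G/G_\tau\to G/G_\sigma$, so it is injective on fundamental groups. Therefore $f_\sigma^{-1}(B_\tau)$ consists of $g_\sigma/g_\tau$ copies of $\widetilde B_\tau$.

The double complex $\bigoplus_\sigma C_*(B_\sigma;\Z)$ is the Mayer--Vietoris complex of the covering by the stars of vertices, and it computes $H_*(EG\times_GM;\Z)$. We shall construct chains $z_\sigma\in C_{d-\dim\sigma}(B_\sigma;\Q)$ such that every $Dz_\sigma$ is integral, $z_\rho$ is $1/g_\rho$ times a point for $\dim\rho=d$, and
\begin{equation}\label{eq:cycle}
\partial z_\sigma=\omega_\sigma:=\sum_{\dim\tau=\dim\sigma+1}[\tau:\sigma]\,z_\tau .
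\end{equation}
With suitable signs, the $z_\sigma$ then form a cycle $z$ which projects to the fundamental cycle of $X$. Since $Dz$ is an integral cycle, $D\int_{M/G}a=\langle a,Dz\rangle\in\Z$.

\emph{Step 3: the construction.} Choose the $z_\rho$ for $\dim\rho=d$ as prescribed. If $d=2n+1$ and $\dim\sigma=2n$, then $\omega_\sigma$ is $1/g_\sigma$ times a difference of two points, and we take $z_\sigma$ to be $1/g_\sigma$ times a path. For either parity of $d$, the chain $D_\sigma z_\sigma$ is now integral when $\dim\sigma=2n$.

Let $j\ge1$. Suppose that the chains have been constructed for all simplices of dimension at least $2j$, and that $D_\rho z_\rho$ is integral for $\dim\rho=2j$. For $\dim\tau=2j-1$, let $E_\tau$ be the least common multiple of the $D_\rho$ with $\rho>\tau$ and $\dim\rho=2j$. By \eqref{eq:cycle}, $\omega_\tau$ is a cycle. If it has degree zero, its coefficients add up to zero. So $t_\tau\omega_\tau=\partial\zeta_\tau$ for a chain $\zeta_\tau$ in $\widetilde B_\tau$ with $E_\tau\zeta_\tau$ integral. Put
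\[
z_\tau=f_{\tau*}\zeta_\tau/g_\tau .
\]
Then $\partial z_\tau=\omega_\tau$.

Now let $\dim\sigma=2j-2$. For each $\tau>\sigma$ of dimension $2j-1$, place a copy of $\zeta_\tau$ in each component of $f_\sigma^{-1}(B_\tau)$, and call the sum $\zeta_{\sigma\tau}$. Then
\[
\partial\zeta_{\sigma\tau}=t_\sigma\omega_\tau,\qquad f_{\sigma*}\zeta_{\sigma\tau}=g_\sigma z_\tau .
\]
Since $\sum_\tau[\tau:\sigma]\,\omega_\tau=0$, the chain $\sum_\tau[\tau:\sigma]\,\zeta_{\sigma\tau}$ is a cycle of positive degree in $\widetilde B_\sigma$. It becomes integral after multiplication by $D_\sigma/g_\sigma$, because each $E_\tau$ divides this number. Hence it equals $\partial\zeta_\sigma$ for a chain $\zeta_\sigma$ with $(D_\sigma/g_\sigma)\zeta_\sigma$ integral. Put
\[
z_\sigma=f_{\sigma*}\zeta_\sigma/g_\sigma .
\]
Then \eqref{eq:cycle} holds and $D_\sigma z_\sigma$ is integral. The chains $D_\sigma z_\tau$ are integral too, since $g_\tau E_\tau$ divides $D_\sigma$. By Step 1, this completes the induction.
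\end{proof}

Theorem \ref{thm:den}(1) follows from Theorem \ref{thm:orb} and Lemma \ref{lem:chains}.

\begin{proof}[Proof of Corollary \ref{cor:conj}]
For a chain as in Lemma \ref{lem:chains}, the set $M^{\Gamma_j}$ has a component of dimension at least $2j+1$, so $|\Gamma_j|$ divides $\ell_j$. Hence $D(M,\psi)$ divides $\ell_0\cdots\ell_n$. The number $\kappa$ is even because the components of the sets $M^{\Z_N}$ have odd dimension. Each $\ell_j$ divides $\ell$, and $\ell_j=1$ for $2j>\kappa$. Finally, the sphere with $\kappa/2+1$ weights equal to $\ell$ and all other weights equal to $1$ has Chern number $\ell^{-\kappa/2-1}$ by \eqref{eq:sphere}.
\end{proof}

For Theorem \ref{thm:den}(2) we need two lemmas. The first is the standard argument of Conner and Floyd, in which we keep track of the types. A \emph{stably complex} $S^1$-manifold $Y$ is one with an invariant complex structure on $TY\oplus\R^j$ for some $j$.

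\begin{lemma}\label{lem:bordism}
Let $Y$ be a closed stably complex fixed-point-free $S^1$-manifold of dimension $2n$. Then $Y$ bounds a compact stably complex $S^1$-manifold all of whose types occur in $Y\times\R$.
\end{lemma}

\begin{proof}
We use induction on the largest isotropy order $N$. Let $F$ be a component of $Y^{\Z_N}$, with complex normal bundle $\nu$. Then $F$ is a principal $S^1/\Z_N$-bundle over a closed stably complex manifold $B$ of odd dimension. After twisting by characters of $S^1$, the weight summands of $\nu$ descend to $B$. These data define a class in the odd-dimensional complex bordism of a product $BU(1)\times\prod_tBU(r_t)$.

This product has cells only in even dimensions, and $\Omega^U_*$ vanishes in odd degrees \cite{Mi}. So the class is zero. Thus $F$ bounds a stably complex principal $S^1/\Z_N$-bundle, over which $\nu$ extends to an equivariant complex bundle $\nu'$ with the same weights.

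For every $F$, attach the disk bundle of $\nu'$ to $Y\times[0,1]$ along the disk bundle of $\nu$ in $Y\times\{1\}$, and smooth the corners. The result is a stably complex cobordism from $Y$ to a manifold $Y'$, and it has no new types. No point of the sphere bundle of $\nu'$ is fixed by $\Z_N$. Hence all isotropy orders of $Y'$ are less than $N$, and $Y'$ is empty if $N=1$.
\end{proof}

Fix a prime $p$. Consider a type
\begin{equation}\label{eq:special}
\theta=(N;0,\dots,0,q_{m+1},\dots,q_n),\qquad 0<q_j<N,\quad v_p(q_j)<v_p(N),
\end{equation}
and put $\beta=v_p(D(\theta))$. Let $S=S(N,\dots,N,q_{m+1},\dots,q_n)$, with $N$ repeated $m+1$ times. Let $F\subset S$ be the sphere in the first $m+1$ coordinates, and let $U$ be a closed invariant tubular neighborhood of $F$. All points of $F$ have type $\theta$, and $v_p(c(S))=-\beta$ by \eqref{eq:sphere}.

\begin{lemma}\label{lem:compare}
Every type $\eta$ of $S\setminus F$ satisfies $v_p(D(\eta))<\beta$. Suppose that a closed oriented fixed-point-free $S^1$-manifold $(M,\psi)$ of dimension $2n+1$ contains an equivariant copy of $U$, and that the types of $M\setminus F$ satisfy the same inequality. Then $v_p(c(M,\psi))=-\beta$.
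\end{lemma}

\begin{proof}
Let $w_0,\dots,w_n$ be the weights of $S$, so that $\beta=\sum_iv_p(w_i)$. Let $y\in S\setminus F$ have type $\eta$ and isotropy order $N'$. Then $N'$ divides some $q_j$, so $v_p(N')<v_p(w_0)$. Since $V_y\oplus\R^2\cong\C^{n+1}$, we have $D(\eta)=\prod_i\gcd(N',w_i)$. The first claim follows.

For the second, orient $M$ so that the two orientations of $U$ agree. Glue $S\setminus\mathring U$ to $M\setminus\mathring U$, the latter with its orientation reversed, to obtain a closed manifold $M'$. Choosing connection forms on $S$ and $M$ that agree near $U$, we find $c(M')=c(S)-c(M,\psi)$. By Theorem \ref{thm:den}(1), $v_p(c(M'))>-\beta$. Hence $v_p(c(M,\psi))=v_p(c(S))=-\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:den}(2)]
The Chern numbers in question form a group, by disjoint union and reversal of orientation. By part (1), it is a subgroup of $\frac1{D(\T)}\Z$. It suffices to find in it, for each prime $p$, an element of valuation $-v_p(D(\T))$.

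Choose $\theta=(N;q_1,\dots,q_n)\in\T$ with $v_p(D(\theta))=v_p(D(\T))$. Apply \eqref{eq:adj} to the set $J$ of indices for which $q_j$ is divisible by $p^{v_p(N)}$. The new type lies in $\T$ and has the same value of $v_p(D)$. So we may assume that $\theta$ has the form \eqref{eq:special}.

If $m=n$, the sphere $S$ has the required properties. Otherwise $\partial U\cong S^{2m+1}\times S^{2(n-m)-1}$ is connected, and it is stably complex because it has an equivariantly trivial normal bundle in $\C^{n+1}$. By Lemma \ref{lem:bordism}, it bounds a manifold $Z$ whose types all occur in $U\setminus F$. The closed oriented manifold $U\cup_{\partial U}(-Z)$ has all its types in $\T$, and Lemma \ref{lem:compare} shows that its Chern number has valuation $-v_p(D(\T))$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection*{Dimension five}
Let $M$ be connected of dimension five, with an effective action and a complex structure at $p$. The components of $M_1$ are $3$-manifolds and orbits.

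For a three-dimensional component $F$, take $k$ maximal with $F\subset M_k$. Let $q_F\in(0,p^k)$ be the normal weight, and let $x_F=c_1(\nu_F)$ be the equivariant Chern class. For an orbit $C$ which is a component of some $M_l$, take $l$ maximal. Let $q_1(C),q_2(C)\in(0,p^l)$ be its weights and $N(C)$ its isotropy order. Put $\epsilon_C=1$ if its orientation agrees with the direction of the action, and $\epsilon_C=-1$ otherwise. If $C$ is a component of $M_1$, put $\mu_C=1$. If $C$ lies in a three-dimensional $F$, let $q_1(C)$ be the weight normal to $F$ and put $\mu_C=(q_1(C)/q_F-1)^2$.

\begin{corollary}
With this notation,
\[
c(M,\psi)\equiv\sum_F\int_{F/S^1}\frac{2q_Fu-x_F}{q_F^2}+\sum_C\frac{\epsilon_C\,\mu_C}{N(C)\,q_1(C)\,q_2(C)}\pmod{\Zp}.
\]
\end{corollary}

\begin{proof}
The Taylor polynomial of order one of $1/X$ at $q$ is $(2q-X)/q^2$, and the remainder is $(X/q-1)^2/X$. Now apply Theorem \ref{thm:explicit} and Remark \ref{rem:tele}.
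\end{proof}

For example, take $M=S(4,2,3)$ and $p=2$. The sphere $F=S(4,2)$ contributes $-1/8$, and the orbit with isotropy group $\Z_4$ contributes $1/6$. The sum is $1/24$, in agreement with \eqref{eq:sphere}.

\subsection*{Actions with $e(M,\psi)=0$}
An and Cho showed that in a pseudo-free action with $e(M,\psi)=0$, no exceptional orbit has isotropy order prime to all the others \cite[Corollary 1.6]{AC}. The following extends this to all actions.

\begin{corollary}
Let $p$ divide $D(M,\psi)$. Suppose that there is only one orbit whose type $\theta$ satisfies $v_p(D(\theta))=v_p(D(M,\psi))$. Then
\[
v_p(c(M,\psi))=-v_p(D(M,\psi)).
\]
In particular, $e(M,\psi)\ne0$.
\end{corollary}

\begin{proof}
Write $\theta=(N;q_1,\dots,q_n)$. If $p^{v_p(N)}$ divided some $q_j$, then by \eqref{eq:adj} there would be nearby orbits with the same value of $v_p(D)$. So $\theta$ has the form \eqref{eq:special} with $m=0$. By the slice theorem, Lemma \ref{lem:compare} applies.
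\end{proof}

\subsection*{Volumes of periodic Reeb flows}
Let $\lambda$ be a contact form on a closed $(2n+1)$-manifold $M$ whose Reeb flow has period $T$, and let $\psi$ be the resulting circle action. Then $\lambda/T$ is a normalized connection form. Theorem \ref{thm:den}(1) gives the following.

\begin{corollary}
The volume $\int_M\lambda\wedge(d\lambda)^n$ is a positive integer multiple of $T^{n+1}/D(M,\psi)$.
\end{corollary}

For rational ellipsoids the multiple is $1$, by \eqref{eq:sphere} and the identity $D(S(w_0,\dots,w_n))=w_0\cdots w_n$.

\subsection*{The even-dimensional localization formula}
Let $S^1$ act on a closed oriented manifold $W$ of dimension $2n$, and let $a\in H^{2n}_{S^1}(W;\Z)$. Take a prime $p$ larger than the order of every finite isotropy group. Let $S^1$ act diagonally on $M=W\times S^1$, with weight $p$ on the second factor. Then $M^{\Z_p}=W^{S^1}\times S^1$, and the integral over $M/S^1$ of the pull-back of $a$ is $\frac1p\int_Wa$.

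For a component $F$ of $W^{S^1}$, the normal weights are prime to $p$. So $b_F=a|_F/\eu(\nu_F)$ is defined in $H^*(F;\Zp)[u,u^{-1}]$. It has degree $\dim F$, and hence involves no negative power of $u$. Its pull-back to $F\times S^1$ solves the equation in Theorem \ref{thm:loc} and has integral $\frac1p\int_Fb_F$. Therefore
\[
\int_Wa-\sum_{F\subset W^{S^1}}\int_F\frac{a|_F}{\eu(\nu_F)}\in p\,\Zp .
\]
The left side is a rational number independent of $p$, and $p$ can be arbitrarily large, so it is zero. This is the formula of \cite{AB,BV} in degree $2n$. Lower even degrees follow on multiplying by powers of $u$.

\end{document}
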